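\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ex}[1]{\mathbf{E}\left\{#1\right\}}
\newcommand{\pr}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\var}[1]{\mathbf{Var}\left\{#1\right\}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\inprob}{\overset{\mathcal{P}}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Extreme depths in scaled attachment trees]{Extreme depths in scaled
attachment random recursive trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a scaled attachment random recursive tree, the parent of node $i$ is
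$\floor{iX_i}$, where the $X_i$ are i.i.d.\ in $[0,1)$. Devroye, Fawzi and
Fraiman showed that if the $X_i$ have a density, then the height and the
minimum depth satisfy $H_n\sim\alpha_{\max}\log n$ and
$M_n\sim\alpha_{\min}\log n$ for explicit constants. We give a short proof in
which one variance estimate serves for both results. Collisions between paths
are controlled by counting the integers in an interval. No density is needed,
so both results hold for every attachment distribution.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{uniform random recursive tree} (\textsc{urrt}) grows from a root
labeled $0$ by joining each new node $i=1,2,\dots$ to a uniformly chosen
earlier node. Its study goes back to Na and Rapoport \cite{NR70} and Moon
\cite{Moo74}. Devroye \cite{Dev87} and Pittel \cite{Pit94} used branching
processes to show that its height after $n$ steps is asymptotic to $e\log n$,
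and Addario-Berry and Ford \cite{ABF13} found the second-order term.

Devroye, Fawzi and Fraiman \cite{DFF12} replaced the uniform choice by an
arbitrary scaled one. Given independent copies $X_1,X_2,\dots$ of a random
variable $X\in[0,1)$, the \emph{scaled attachment random recursive tree}
(\textsc{sarrt}) joins node $i$ to node $\floor{iX_i}$. Besides the
\textsc{urrt}, the model contains the greedy paths in random dags studied by
Devroye and Janson \cite{DJ11}. Write $D_i$ for the distance from node $i$ to
the root. The main theorems of \cite{DFF12} determine, when $X$ has a density,
the first-order behavior of the height and the minimum depth,
\[
H_n=\max_{1\le i\le n}D_i
\qquad\text{and}\qquad
M_n=\min_{n/2\le i\le n}D_i .
\]

The hard part is to show that a node of extreme depth exists. In \cite{DFF12}
this is done by the second moment method, and the chance that two given paths
collide is bounded through the supremum of the density. The argument needs a
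rotation lemma, separate collision estimates for deep and for shallow nodes,
two truncations for unbounded densities, and a study of the shape of the rate
function. We know of no other proof at this level of generality. Broutin and
Fawzi \cite{BF12} also assume a bounded density to control collisions in the
corresponding dags. More recently, Angel et al.\ \cite{ABDMS25} applied the
height theorem to trees with limited memory, and Chen and Ma \cite{CM26}
adapted its proof to large deviations in the \textsc{urrt}.

\medskip
\noindent\textbf{Outline of the results.}
We prove that for every distribution of $X$,
\[
\frac{H_n}{\log n}\to\alpha_{\max}\quad\text{almost surely},\qquad
\frac{\ex{H_n}}{\log n}\to\alpha_{\max},\qquad
\frac{M_n}{\log n}\inprob\alpha_{\min},
\]
with the constants of \cite{DFF12} (Theorems \ref{thm:height} and
\ref{thm:min}). This contains Theorems 2 and 6 of that paper. It also answers
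the question, raised in its concluding remarks, of whether the upper bound on
the height is tight when $X$ has atoms.

The new idea is to sum over the starting node of the second path \emph{before}
averaging over its multipliers. Once the multipliers are fixed, the starting
nodes that lead to a given target lie in a short interval (Section
\ref{sec:depth}). This yields a single variance bound, Lemma \ref{lem:paths},
which gives the height in Section \ref{sec:height} and the minimum depth in
Section \ref{sec:min}. Section \ref{sec:applications} has two examples. Beyond
basic probability, we use only the lower bound in Cram\'er's theorem.

The remaining ingredients are borrowed. From \cite{DFF12} we take the rounding
inequality \eqref{eq:round}, the first moment bounds, the plan of a second
moment argument split at the first collision, and the device of stopping at a
label $n^{O(\eps)}$ and bounding the rest of the path by the height. All of
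these are proved below. Cutting paths into blocks of fixed length is classical
for branching random walks and search trees \cite{Big77,Dev86}, and is also
used in \cite{BF12}. Bounding a variance by a sum over overlapping pairs is
standard \cite[Chapter 4]{AS08}.

\medskip
\noindent\textbf{Notation.}
The symbol $\inprob$ denotes convergence in probability. Let
$\mu=\ex{-\log X}\in(0,\infty]$, with $1/\infty=0$. We assume $\pr{X>0}>0$,
since otherwise the tree is a star. The $s$-th ancestor of $x$ is $L(x,s)$, so
$L(x,0)=x$, and $L(x,s)=0$ exactly when $s\ge D_x$. Constants in $O(\cdot)$ may
depend on the law of $X$ and on fixed parameters, but not on $n$.

\section{The depth of a typical node}\label{sec:depth}

Let $\xi_1,\xi_2,\dots$ be independent copies of $X$. For integers $x\ge0$,
define
\[
\Pi_s=\xi_1\cdots\xi_s,\qquad F_0(x)=x,\qquad
F_s(x)=\floor{F_{s-1}(x)\,\xi_s},
\]
with $\Pi_0=1$. Labels decrease strictly on the way to the root, so each step
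uses a fresh variable $X_i$. Hence, for each fixed $x$, the sequences
$(L(x,s))_{s\ge0}$ and $(F_s(x))_{s\ge0}$ have the same law. Each rounding
loses at most $1$, and by induction
\begin{equation}\label{eq:round}
x\Pi_s-s\le F_s(x)\le x\Pi_s .
\end{equation}
The same multipliers $\xi_j$ drive $F_s(x)$ for all $x$. This allows the
following count, which takes the place of the density assumption.

\begin{lemma}\label{lem:count}
If $\Pi_s>0$, then for each $w$ at most $(s+1)/\Pi_s$ integers $y$ satisfy
$F_s(y)=w$.
\end{lemma}
\begin{proof}
By \eqref{eq:round}, they all lie in $[w/\Pi_s,(w+s)/\Pi_s]$. This interval
contains at most $s/\Pi_s+1\le(s+1)/\Pi_s$ integers.
\end{proof}

We also record a bound on the depth of node $n$. If $c>1/\mu$ and
$t=\ceil{c\log n}$, then \eqref{eq:round} and the law of large numbers give
\begin{equation}\label{eq:typical}
\pr{D_n>t}\le\pr{n\Pi_t\ge1}\le\pr{-t^{-1}\log\Pi_t\le1/c}\to0 .
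\end{equation}

\section{The height of the tree}\label{sec:height}

For a random variable $Y$, let $\Lambda_Y(\lambda)=\log\ex{e^{\lambda Y}}$ and
$\Lambda_Y^*(z)=\sup_{\lambda\in\R}\{\lambda z-\Lambda_Y(\lambda)\}$. We drop
the subscript when $Y=\log X$. Thus $\Lambda(\lambda)=\log\ex{X^\lambda}$,
where $0^0=1$ and $0^\lambda=\infty$ for $\lambda<0$. As in \cite{DFF12}, put
\[
\Psi(c)=c\Lambda^*(-1/c)=\sup_{\lambda\in\R}\{-\lambda-c\Lambda(\lambda)\}
\quad(c>0),\qquad
\alpha_{\max}=\inf\{c>1/\mu:\Psi(c)>1\}.
\]
Since $\Lambda(1)<0$, we have $\Psi(c)\ge-1-c\Lambda(1)\to\infty$ as
$c\to\infty$, so $\alpha_{\max}$ is finite. Jensen's inequality gives
$\Lambda(\lambda)\ge-\lambda\mu$ for $\lambda\ne0$, and therefore
\begin{equation}\label{eq:jensen}
\lambda+c\Lambda(\lambda)\ge0
\quad\text{if $c\ge1/\mu$ and $\lambda\le0$, or if $c\le1/\mu$ and
$\lambda\ge0$.}
\end{equation}
In particular, $\Psi(1/\mu)=0$ when $\mu<\infty$. We need no other property of
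$\Psi$.

\begin{theorem}\label{thm:height}
For every attachment variable $X\in[0,1)$,
\[
\lim_{n\to\infty}\frac{H_n}{\log n}=\alpha_{\max}\quad\text{almost surely},
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\ex{H_n}}{\log n}=\alpha_{\max}.
\]
\end{theorem}

Sections \ref{sec:up} and \ref{sec:low} contain the two bounds, and Section
\ref{sec:as} combines them. Section \ref{sec:atom} is needed only if
$\pr{X=0}>0$, a case that does not arise when $X$ has a density.

\subsection{The height of the tree: upper bound}\label{sec:up}

\begin{lemma}\label{lem:upper}
For each $c>\alpha_{\max}$ there is $\eta>0$ such that
\[
\pr{H_n>\ceil{c\log n}}\le\ex{(H_n-\ceil{c\log n})^+}=O(n^{-\eta}).
\]
\end{lemma}
\begin{proof}
After decreasing $c$, we may assume that $c>1/\mu$ and $\Psi(c)>1$. Choose
$\lambda$ with $\eta:=-1-\lambda-c\Lambda(\lambda)>0$. By \eqref{eq:jensen},
$\lambda>0$, and so $\Lambda(\lambda)<0$. For $t=\ceil{c\log n}+j$ with
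$j\ge0$, the union bound, \eqref{eq:round} and Markov's inequality give
\[
\pr{H_n>t}\le n\,\pr{n\Pi_t\ge1}\le n^{1+\lambda}e^{t\Lambda(\lambda)}
\le n^{-\eta}e^{j\Lambda(\lambda)} .
\]
Now sum over $j$.
\end{proof}

\subsection{The height of the tree: lower bound}\label{sec:low}\ \medskip

\noindent\textbf{Overview of the proof.}
We look for a path made of $m$ blocks of $k$ steps, in which each block
multiplies the label by a factor in a prescribed interval $[a,b]$. If one block
does so with probability $p$, then the expected number of such paths starting
in $[n/2,n]$ is of order $np^m$. By Lemma \ref{lem:count}, the expected number
that run into a given node after $j$ blocks is at most about $(p/a)^j$. When
$p\ge a$ this is at most $(p/a)^m$, which is negligible compared with $np^m$
as long as $na^m$ is large. Cram\'er's theorem provides an interval with
$p\ge a$ whenever $\Psi(c)\le1$.

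\medskip
\noindent\textbf{Preliminary lemmas.}

\begin{lemma}\label{lem:paths}
Let $k,m,n$ be positive integers and $t=km$. Let $0<a\le b\le1$, and suppose
that $p:=\pr{a\le\Pi_k\le b}\ge a$. Then, with probability at least
\[
1-\frac{2(t+1)^3}{na^{m+1}},
\]
some node $x\in[n/2,n]$ satisfies $1\le L(x,t)\le nb^m$.
\end{lemma}
\begin{proof}
We may assume $na^m>2t$, since otherwise the bound is negative.

Cut a finite sequence of numbers in $[0,1)$ into consecutive blocks of length
$k$, the last of which may be incomplete. Call the sequence \emph{good} if
every block has product at least $a$ and every complete block has product at
most $b$. Initial segments of a good sequence are good. Let $G_s$ be the event
that $(\xi_1,\dots,\xi_s)$ is good. Then
\begin{equation}\label{eq:good}
\pr{G_t}=p^m,\qquad \pr{G_s}\le p^{\floor{s/k}},\qquad
\Pi_s\ge a^{\floor{s/k}+1}\ \text{ on } G_s .
\end{equation}

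A \emph{path} of length $s\ge0$ is a sequence of integers
$\gamma=(v_0>\dots>v_s\ge1)$. Let $A_\gamma$ be the event that $v_{j+1}$ is the
parent of $v_j$ for all $j<s$ and that $(X_{v_0},\dots,X_{v_{s-1}})$ is good.
This event depends only on $X_{v_0},\dots,X_{v_{s-1}}$. These variables are
i.i.d., so
\begin{equation}\label{eq:transfer}
\pr{A_\gamma}=\pr{G_s,\ F_j(v_0)=v_j\text{ for all }j\le s}.
\end{equation}
Let $\Gamma$ be the set of paths of length $t$ that start in $[n/2,n]$, and let
$Z=\sum_{\gamma\in\Gamma}\ind{A_\gamma}$. If $A_\gamma$ occurs for some
$\gamma\in\Gamma$, then $1\le L(v_0,t)=v_t\le nb^m$. It is thus enough to bound
$\pr{Z=0}$.

\emph{The mean.} On $G_t$, each integer $x\in[n/2,n]$ has
$F_t(x)\ge na^m/2-t>0$, so $(F_0(x),\dots,F_t(x))$ belongs to $\Gamma$. Summing
\eqref{eq:transfer} over $\Gamma$ gives
\[
\ex{Z}=(\floor{n/2}+1)\,p^m\ge np^m/2 .
\]

\emph{Paths into a given node.} Fix a node $w$ and $s\le t$, and sum
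\eqref{eq:transfer} over all paths $\pi$ of length $s$ that end at $w$. By
Lemma \ref{lem:count}, \eqref{eq:good} and the hypothesis $p\ge a$,
\begin{equation}\label{eq:into}
\sum_\pi\pr{A_\pi}\le\ex{\ind{G_s}\,\#\{y:F_s(y)=w\}}
\le\frac{s+1}{a}\Big(\frac pa\Big)^{\floor{s/k}}
\le\frac{(t+1)p^m}{a^{m+1}} .
\end{equation}

\emph{The variance.} Disjoint paths give independent events, so
\[
\var{Z}\le\sum_{\gamma\in\Gamma}\
\sum_{\gamma'\in\Gamma:\ \gamma'\cap\gamma\ne\emptyset}
\pr{A_\gamma\cap A_{\gamma'}} .
\]
Fix $\gamma$, and group the paths $\gamma'$ according to their initial segment
$\pi$ up to and including the first node that lies on $\gamma$. (The length of
$\pi$ may be $0$.) Within a group, the events $A_{\gamma'}$ are contained in
$A_\pi$. They are also mutually exclusive, because the paths start at the same
node. Moreover, $A_\pi$ is independent of $A_\gamma$, because it does not
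involve the variable attached to the last node of $\pi$. The group therefore
contributes at most $\pr{A_\gamma}\pr{A_\pi}$. There are $t+1$ choices for the
last node of $\pi$ and $t+1$ choices for its length, so \eqref{eq:into} gives
\[
\var{Z}\le\ex{Z}\,\frac{(t+1)^3p^m}{a^{m+1}} .
\]
By Chebyshev's inequality,
$\pr{Z=0}\le\var{Z}/\ex{Z}^2\le2(t+1)^3/(na^{m+1})$.
\end{proof}

To choose the interval $[a,b]$ we use the following classical bound, which
requires no moment assumption.

\begin{proposition}[Cram\'er; see {\cite[Theorem 2.2.3]{DZ98}}]
\label{prop:cramer}
Let $Y_1,Y_2,\dots$ be independent copies of a real random variable $Y$. For
all $z\in\R$ and $\delta>0$,
\[
\liminf_{k\to\infty}\frac1k\log
\pr{\Big|\frac{Y_1+\dots+Y_k}{k}-z\Big|<\delta}\ge-\Lambda_Y^*(z).
\]
\end{proposition}

\medskip
\noindent\textbf{Proof of the lower bound.}
The next lemma bounds a depth from both sides. The left inequality is used for
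the height and the right one for the minimum depth.

\begin{lemma}\label{lem:exists}
Assume $\pr{X=0}=0$. Let $c>0$ satisfy $\Psi(c)\le1$, and let
$\eps\in(0,1/2)$. With probability $1-O(n^{-\eps^2}\log^3n)$, some node
$x\in[n/2,n]$ satisfies
\[
(1-2\eps)\,c\log n\le D_x\le c\log n+H_{\floor{n^{2\eps}}} .
\]
\end{lemma}
\begin{proof}
Put $a=e^{-k(1+\eps)/c}$ and $b=e^{-k(1-\eps)/c}$. Apply Proposition
\ref{prop:cramer} with $Y=\log X$, $z=-1/c$ and $\delta=\eps/c$. Since
$\Lambda^*(z)\le1/c<(1+\eps)/c$, we can fix $k$ so large that
$\pr{a\le\Pi_k\le b}\ge a$. Let $m=\floor{(1-\eps)c\log n/k}$ and $t=km$. For
large $n$,
\[
na^m\ge n^{\eps^2},\qquad
nb^m\le b^{-1}n^{2\eps-\eps^2}\le n^{2\eps},\qquad
(1-2\eps)c\log n\le t\le c\log n .
\]
With the stated probability, Lemma \ref{lem:paths} yields a node $x\in[n/2,n]$
with $1\le L(x,t)\le n^{2\eps}$. Its depth is $D_x=t+D_{L(x,t)}$.
\end{proof}

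\subsection{Attachment distribution with an atom at zero}\label{sec:atom}

\begin{lemma}\label{lem:atom}
If $\pr{X=0}>0$, then Lemma \ref{lem:exists} remains true with the upper bound
on $D_x$ omitted.
\end{lemma}
\begin{proof}
Let $q=\pr{X>0}$, and let $Y$ have the law of $\log X$ given $X>0$. Put
$z=-1/c$ and $z'=\max(z,\ex{Y})$. For $\lambda>0$ we have
$\Lambda(\lambda)=\log q+\Lambda_Y(\lambda)$, so
\[
\Lambda^*(z)+\log q\ge\sup_{\lambda>0}\{\lambda z-\Lambda_Y(\lambda)\}
\ge\Lambda_Y^*(z').
\]
To check the last step, note that the supremum is nonnegative (let
$\lambda\downarrow0$) and use Jensen's inequality. If $z\ge\ex{Y}$, the terms
with $\lambda\le0$ in $\Lambda^*_Y(z)$ are nonpositive. If $z<\ex{Y}$, then
$\Lambda_Y^*(z')=0$.

With $a=e^{-k(1+\eps)/c}$, Proposition \ref{prop:cramer} at $z'\ge z$ now gives
\[
\pr{\Pi_k\ge a}=q^k\,\pr{Y_1+\dots+Y_k\ge k(z-\eps/c)}
\ge e^{-k\Lambda^*(z)-o(k)}\ge a
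\]
for large $k$. Apply Lemma \ref{lem:paths} with $b=1$ and with $m$ as before.
\end{proof}

\subsection{Almost sure convergence and convergence in mean}\label{sec:as}

\begin{proof}[Proof of Theorem \ref{thm:height}]
If $\alpha_{\max}>0$, there are values $c>0$ arbitrarily close to
$\alpha_{\max}$ with $\Psi(c)\le1$. Indeed, every $c\in(1/\mu,\alpha_{\max})$
qualifies by definition, and if this interval is empty we take $c=1/\mu$. If
$\alpha_{\max}=0$, no lower bound is needed. Lemmas \ref{lem:upper},
\ref{lem:exists} and \ref{lem:atom} therefore show that for each $\delta>0$
there is $\eta>0$ with
\[
\pr{|H_n/\log n-\alpha_{\max}|>\delta}=O(n^{-\eta}).
\]
By the Borel--Cantelli lemma, $H_n/\log n\to\alpha_{\max}$ almost surely along
$n=2^j$. Since $H_n$ is nondecreasing and $\log2^{j+1}\sim\log2^j$, the whole
sequence converges. Finally, Fatou's lemma gives
$\liminf\ex{H_n}/\log n\ge\alpha_{\max}$, and Lemma \ref{lem:upper} gives
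$\limsup\ex{H_n}/\log n\le\alpha_{\max}$.
\end{proof}

\section{The minimum depth}\label{sec:min}

The constant for the minimum depth in \cite{DFF12} is
\[
\alpha_{\min}=\sup\big(\{0\}\cup\{c\in(0,1/\mu):\Psi(c)>1\}\big).
\]

\begin{theorem}\label{thm:min}
For every attachment variable $X\in[0,1)$, we have
$M_n/\log n\inprob\alpha_{\min}$.
\end{theorem}

The theorem follows from the next two lemmas.

\subsection{The minimum depth: lower bound}

\begin{lemma}
If $0<c<\alpha_{\min}$, then $\pr{M_n\le c\log n}\to0$.
\end{lemma}
\begin{proof}
After increasing $c$, we may assume that $c<1/\mu$ and $\Psi(c)>1$. Choose
$\lambda$ with $1+\lambda+c\Lambda(\lambda)<0$. By \eqref{eq:jensen},
$\lambda<0$, and so $\Lambda(\lambda)>0$. Let $t=\floor{c\log n}$. If
$x\ge n/2$ and $F_t(x)=0$, then $\Pi_t\le2t/n$ by \eqref{eq:round}. The union
bound and Markov's inequality for $\Pi_t^\lambda$ give
\[
\pr{M_n\le t}\le n\,(2t/n)^{-\lambda}e^{t\Lambda(\lambda)}
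\le(2t)^{-\lambda}\,n^{1+\lambda+c\Lambda(\lambda)}\to0 . \qedhere
\]
\end{proof}

\subsection{The minimum depth: upper bound}

\begin{lemma}
For every $\delta>0$, we have $\pr{M_n>(\alpha_{\min}+\delta)\log n}\to0$.
\end{lemma}
\begin{proof}
If $\mu=\infty$, this follows from $M_n\le D_n$ and \eqref{eq:typical}. Suppose
$\mu<\infty$, so that $\pr{X=0}=0$, and let $\eps\in(0,1/2)$. There is a
positive $c\le\alpha_{\min}+\eps$ with $\Psi(c)\le1$. Indeed, every
$c\in(\alpha_{\min},1/\mu)$ has $\Psi(c)\le1$, and if this interval is empty we
take $c=1/\mu$. By Lemmas \ref{lem:exists} and \ref{lem:upper}, with
probability tending to $1$,
\[
M_n\le c\log n+H_{\floor{n^{2\eps}}}
\le\big(\alpha_{\min}+\eps+2\eps(\alpha_{\max}+1)\big)\log n .
\]
Take $\eps$ small enough.
\end{proof}

\section{Applications}\label{sec:applications}

For the \textsc{urrt}, $\Psi(c)=1-c+c\log c$, which gives $\alpha_{\max}=e$ and
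$\alpha_{\min}=0$. Here the lower bound on the height does not even need
Cram\'er's theorem. Let $u=(k!)^{1/k}$ and $a=e^{-u}$. The variables
$-\log\xi_j$ are standard exponentials, so
\[
\pr{\Pi_k\ge a}=\pr{\mathrm{Poisson}(u)\ge k}\ge e^{-u}u^k/k!=a .
\]
Lemma \ref{lem:paths} with $b=1$ and $m=\floor{(1-\eps)\log n/u}$ shows that
$H_n\ge(1-\eps)(k/u)\log n-k$ with probability tending to $1$. It remains to
note that $k/u\to e$ as $k\to\infty$.

For a purely atomic example, let $X=\theta$ with probability $q$ and $X=0$
otherwise, where $\theta,q\in(0,1)$. Then $\Psi(c)=c\log(1/q)$ for
$c\le1/\log(1/\theta)$, and $\Psi(c)=\infty$ for larger $c$. Theorem
\ref{thm:height} gives
\[
\frac{H_n}{\log n}\to\frac{1}{\log\big(1/\min(\theta,q)\big)}
\quad\text{almost surely}.
\]

\section{Concluding remarks}

When $X$ has atoms, the paths from two given nodes can merge with probability
bounded away from zero. A small collision bound valid for every pair of nodes,
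such as a bounded density provides, is then unavailable. The variance, however,
involves only the sum over all starting nodes, and Lemma \ref{lem:count}
controls that sum for every distribution.

Our argument is confined to first-order asymptotics in trees. Broutin and Fawzi
\cite{BF12} ask whether their results on longest paths in scaled attachment
dags extend beyond bounded densities. There the competing paths may share their
starting node, and we have not treated that case.

\end{document}
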